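\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Uniform regularity for many membranes]{Regularity in the multiple membrane problem, uniformly in the number of membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain estimates for the $N$-membrane problem with constants independent of $N$. In every dimension, we bound the second derivatives of each membrane in terms of a logarithmic potential of the forces, and we show that near the half-space solution all free boundaries are uniformly Lipschitz graphs. Both results extend to a continuum of membranes.
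\end{abstract}

\maketitle

\section{Introduction}

Consider a stack of $N$ elastic membranes loaded by vertical forces. Each membrane moves freely until it meets a neighbor, and wherever several membranes touch they share their loads. The equilibrium is described by the $N$-membrane problem, in which every membrane is an obstacle for the adjacent ones. We ask how much of the regularity theory for this system survives when $N$ is large.

To be precise, fix weights $\omega_i>0$ with $\sum \omega_i=1$, and bounded forces $f_1,\dots,f_N$ in a ball $B\subset \R^d$, $d \ge 2$. We call ${\bf u}=(u_1,\dots,u_N)\in H^1(B)$ a \textit{solution} if it minimizes
\begin{equation}\label{energy}
\int_B \sum \omega_i \left(\frac 12 |\nabla u_i|^2+f_iu_i\right) dx \quad \quad \mbox{subject to} \quad u_1\ge u_2 \ge \dots\ge u_N,
\end{equation}
with respect to its own boundary values. We write
$$w_k:=u_k-u_{k+1}, \quad \quad \Gamma_k:=\partial \{w_k>0\}, \quad \quad \delta_k:=\|f_k-f_{k+1}\|_{L^\infty(B)},$$
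and refer to $w_k$ as the $k$th \textit{gap} and to $\Gamma_k$ as the $k$th \textit{free boundary}.

For two membranes the gap solves the classical obstacle problem, whose free boundary was analyzed by Caffarelli \cite{C1,C2}. For general $N$, Chipot and Vergara-Caffarelli \cite{CV} proved $W^{2,p}$ regularity; see \cite{ARS} for quasilinear operators. The optimal $C^{1,1}$ regularity for H\"older forces is due to Savin and Yu \cite{SY1}, and Wang and Zhou \cite{WZ} obtained it for stationary solutions. Near a half-space solution the free boundaries are $C^{1,\log}$ when $N=3$ by \cite{SY2}, and for all $N$ when $d=2$ by \cite{SY3}. Ordered membranes with other interaction energies are studied in \cite{DS,Ma}.

The arguments in \cite{SY1,SY3} remove one membrane, or one group of membranes, at a time, and the resulting constants depend on $N$ and on the weights. They give no information as $N\to\infty$. There are two difficulties in this limit. First, $\triangle u_k$ is bounded but it can jump across any of the $N-1$ free boundaries, and therefore at arbitrarily many scales near a given point. Second, the gaps have no uniform ellipticity bound from above. For equal weights and equally spaced forces, the Laplacian of the normalized gap $w_k/\delta_k$ ranges in $\{w_k>0\}$ between $1$ and $N/2$. Thus closeness to a model solution in $L^\infty$ does not give closeness in $C^1$, which is the usual starting point for free boundary regularity.

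In this paper we overcome both difficulties, in all dimensions.

For the first one, we show that a stack which is spread out on a sphere breaks inside the ball into two stacks that do not interact at all. This happens even if each individual gap is very small. As the ball shrinks, a given membrane belongs to smaller and smaller independent stacks. The average of each of them solves a Poisson equation, and the changes in the Hessians of these averages can be summed.

For the second one, we prove a comparison principle for the gaps and combine it with Caffarelli's method of $\eps$-monotonicity and sup-convolutions \cite{C3}. The main observation is that approximate monotonicity of all the gaps controls $\triangle w_k$ away from $\Gamma_k$, however many other free boundaries are present there.

To state our first result, let $m_{ik}$ be the total weight of the smallest interval of indices containing $i$, $i+1$ and $k$, and define the logarithmic potential
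\begin{equation}\label{Lk}
L_k:=\sum_{i=1}^{N-1}\delta_i \, \log \frac{e}{m_{ik}}.
\end{equation}

\begin{thm}\label{T1}
Let ${\bf u}$ be a solution in $B_1$ with forces $f_i\in C^\alpha(B_1)$, $\alpha \in (0,1)$. Then for each $k$,
$$\|D^2u_k\|_{L^\infty(B_{1/2})}\le C\left(\|u_k\|_{L^\infty(B_1)}+\max_i\|f_i\|_{C^\alpha(B_1)}+L_k\right),$$
with $C$ depending only on $d$ and $\alpha$.
\end{thm}

If $\omega_i=1/N$ and $\delta_i\le L/N$, as is the case when the forces are sampled from a Lipschitz profile, then $L_k\le 4L$ and the estimate is independent of $N$. For arbitrary weights and forces, the ratio $L_k/\sum\delta_i$ has a bounded exponential average in $k$, see Remark \ref{RL}.

Our second result concerns constant forces $f_1>\dots>f_N$. The half-space solution $u_i=\frac{f_i}2(x_d^+)^2$, written here for $\sum \omega_if_i=0$, has gaps $\frac{\delta_k}{2}(x_d^+)^2$.

\begin{thm}\label{T2}
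There are $\eps_0$ and $C$, depending only on $d$, with the following property. Let ${\bf u}$ be a solution in $B_1$ with constant forces $f_1>\dots>f_N$, and suppose that for some $\eps\le\eps_0$,
\begin{equation}\label{flat}
\left|\frac{w_k}{\delta_k}-\frac12(x_d^+)^2\right|\le\eps \quad \mbox{in $B_1$,} \quad \mbox{for all $k$.}
\end{equation}
Then in $B_{1/2}$ each coincidence set is a Lipschitz subgraph:
$$\{w_k=0\}=\{x_d\le g_k(x')\}, \quad \quad |g_k|\le C\eps^{1/2}, \quad |\nabla g_k|\le C\eps^{1/60}.$$
\end{thm}

No restriction is placed on $N$, on the weights, or on the ratios between the $\delta_k$. In this generality Lipschitz regularity is the best possible: the gradients $\nabla g_k$ admit no modulus of continuity depending only on $d$, see Proposition \ref{Psharp}. We do not know whether the logarithm in \eqref{Lk} is needed, and we have not tried to optimize the exponent $1/60$.

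We organize the paper in the following way. Section 2 contains the notation and the basic properties of solutions. In Section 3 we prove the splitting lemma, and in Section 4 we deduce Theorem \ref{T1}. Section 5 is devoted to the comparison principle for the gaps, and Section 6 to Theorem \ref{T2}. In Section 7 we let $N\to\infty$.

We end the introduction by describing this limit. The index $i$ becomes a variable $t\in(0,1)$, and we minimize
\begin{equation}\label{cont}
J(u):=\int_0^1\int_{B_1}\left(\frac12|\nabla_xu|^2+f\,u\right)dx\,dt \quad \quad \mbox{subject to} \quad \partial_tu\le 0,
\end{equation}
in $L^2(0,1;H^1(B_1))$, with prescribed values on $\partial B_1\times(0,1)$. This is a problem with a gradient constraint in a direction in which the energy has no ellipticity. In Theorem \ref{T3} we show that bounded minimizers are $C^{1,1}$ in $x$, uniformly in $t$, when $f$ is H\"older in $x$ and Lipschitz in $t$. We also show that near the half-space solution their coincidence sets are Lipschitz.

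\section{Notation and preliminaries}

In this section we fix the notation and recall why solutions have bounded Laplacians. These facts are known, see \cite{CV,ARS,SY1}, and we include the short proofs.

\smallskip

{\bf Notation.} We write $x=(x',x_d)$, and $\langle v\rangle_r$ for the mean value of $v$ on $\partial B_r$. For an interval of indices $I=\{a,\dots,b\}$ we set
$$\omega(I):=\sum_{i\in I}\omega_i, \quad \quad \delta(I):=\sum_{a\le i<b}\delta_i, \quad \quad u_I:=\frac1{\omega(I)}\sum_{i\in I}\omega_iu_i,$$
and define $f_I$ in the same way as $u_I$. When we say that $(u_i)_{i\in I}$ is a solution, we mean for the problem with weights $\omega_i$ and forces $f_i$, $i\in I$.

The constants $c$, $C$ depend only on $d$, except in the $C^{1,1}$ estimates, where they may also depend on $\alpha$.

\smallskip

{\bf Barriers.} By strict convexity, ordered boundary data determine a unique solution. A solution in a ball is also a solution in each smaller ball.

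\begin{lem}\label{Lbar}
Let ${\bf u}$ be a solution in $B$, and let $b_1\ge\dots\ge b_N$ be functions in $H^1(B)$. If $\triangle b_i\ge f_i$ in $B$ and $b_i\le u_i$ on $\partial B$ for all $i$, then $b_i\le u_i$ in $B$. Similarly, if $\triangle b_i\le f_i$ in $B$ and $b_i\ge u_i$ on $\partial B$ for all $i$, then $b_i\ge u_i$ in $B$.
\end{lem}

\begin{proof}
Let $\eta_i:=(b_i-u_i)^+\in H_0^1(B)$. The functions $u_i+\eta_i$ are ordered, so
$$\sum\omega_i\int_B(\nabla u_i\cdot\nabla\eta_i+f_i\eta_i)\ge0\ge\sum\omega_i\int_B(\nabla b_i\cdot\nabla\eta_i+f_i\eta_i).$$
Subtracting, we get $\nabla \eta_i=0$. The second statement is symmetric.
\end{proof}

{\bf The Euler-Lagrange equation.} Let $M:=\max\|f_i\|_{L^\infty}$. In a ball $B_r(x_0)\subset B$, the harmonic replacements $h_i$ of the $u_i$ are ordered, and Lemma \ref{Lbar} gives
$$|u_i-h_i|\le \frac{M}{2d}\,(r^2-|x-x_0|^2).$$
Since the ball is arbitrary, $|\triangle u_i|\le M$. Hence $u_i\in W^{2,p}_{loc}$ for all $p<\infty$. In particular $u_i$ is $C^1$, and it has a second order Taylor expansion almost everywhere.

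In the open set where $u_{a-1}>u_a$ and $u_b>u_{b+1}$, we can add the same small test function to all the membranes of $I=\{a,\dots,b\}$, and so $\triangle u_I=f_I$ there. (The first condition is omitted if $a=1$, and the second if $b=N$.) Second derivatives of $W^{2,p}$ functions agree almost everywhere on the set where the functions agree. Therefore, for a.e. $x$,
\begin{equation}\label{EL}
\triangle u_i(x)=f_I(x), \quad \quad \mbox{with} \quad I=\{j: \, u_j(x)=u_i(x)\}.
\end{equation}

\section{The splitting lemma}

In this section we show that one of the constraints in \eqref{energy} can be dropped when the top and bottom membranes are far apart on average.

\begin{lem}\label{Lsplit}
Let ${\bf u}\in C(\overline B_r)$ be a solution in $B_r$, and suppose that
$$\langle u_1-u_N\rangle_r>2^d\,r^2\sum\delta_i.$$
Then for some $1\le j<N$, both $(u_1,\dots,u_j)$ and $(u_{j+1},\dots,u_N)$ are solutions in $B_r$.
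\end{lem}

\begin{proof}
After a quadratic rescaling, $r=1$. We construct ordered functions $b_i$ with $\triangle b_i=f_i$, which on $\partial B_1$ lie below the first $j$ membranes and above the others.

Let $q:=(1-|x|^2)/(2d)$ and $\kappa:=2^{1-d}$. By the Poisson formula, a nonnegative harmonic function $h$ in $B_1$ satisfies
\begin{equation}\label{Poisson}
h\ge 2^{-d}(1-|x|^2)\,h(0)\ge\kappa\,h(0)\,q.
\end{equation}
Let $h_i$ be the harmonic replacement of $u_i$, and $s_i:=\kappa h_i(0)$. Then $s_1\ge\dots\ge s_N$, and $h_i=h_{i+1}$ whenever $s_i=s_{i+1}$. For $s\in[s_N,s_1]$, define the harmonic function $H_s$ by setting $H_{s_i}=h_i$ and interpolating linearly in $s$. This family is nondecreasing and $\kappa H_s(0)=s$. By \eqref{Poisson},
\begin{equation}\label{Hs}
H_s-H_{s'}\ge(s-s')\,q \quad \quad \mbox{if} \quad s\ge s'.
\end{equation}

Next we choose $j$. Set
$$y_i:=\sum_{i\le l<N}\delta_l, \quad \quad z_i:=s_i-y_i.$$
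Then $z_{i+1}\le z_i+\delta_i$. The hypothesis says that $s_1-s_N>2\sum\delta_i$, that is, $z_1-z_N>\sum\delta_i$. So there is a number $\lambda\in(z_N,z_1)$ outside all the intervals $[z_i,z_i+\delta_i]$, $i<N$. For this number, $z_i\le\lambda$ implies $z_{i+1}<\lambda$. Hence there is $1 \le j<N$ such that
\begin{equation}\label{cross}
\lambda+y_i\le s_i \quad \mbox{if $i\le j$,} \quad \quad \quad \lambda+y_i\ge s_i \quad \mbox{if $i>j$.}
\end{equation}
Since the $y_i$ are nonincreasing, all the numbers $\lambda+y_i$ belong to $[s_N,s_1]$.

Define
$$b_i:=H_{\lambda+y_i}+p_i, \quad \quad \mbox{where} \quad \triangle p_i=f_i \ \mbox{ in $B_1$,} \quad p_i=0 \ \mbox{ on $\partial B_1$.}$$
The maximum principle gives $p_i-p_{i+1}\ge-\delta_iq$, and then $b_i\ge b_{i+1}$ by \eqref{Hs}. By \eqref{cross}, on $\partial B_1$ we have $b_i\le u_i$ for $i\le j$, and $b_i\ge u_i$ for $i>j$.

Let $(v_1,\dots,v_j)$ and $(v_{j+1},\dots,v_N)$ be the solutions of the two separate problems with the boundary values of ${\bf u}$. By Lemma \ref{Lbar},
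$$v_j\ge b_j\ge b_{j+1}\ge v_{j+1}.$$
Thus $(v_1,\dots,v_N)$ is admissible in \eqref{energy}. Its energy does not exceed that of ${\bf u}$, so it equals ${\bf u}$.
\end{proof}

\section{Optimal regularity}

In this section we prove Theorem \ref{T1}. As in the work of Andersson, Lindgren and Shahgholian \cite{ALS}, we follow a projection onto harmonic quadratic polynomials through dyadic scales.

\begin{defi}
For $v\in C(\partial B_r)$, we denote by $\Pi_r(v)$ the Hessian at the origin of the harmonic function in $B_r$ with boundary values $v$.
\end{defi}

The map $\Pi_r$ is linear, it vanishes on affine and on radial functions, and
\begin{equation}\label{Pi1}
|\Pi_r(v)|\le Cr^{-2}\langle|v|\rangle_r.
\end{equation}
Consequently, if $v$ has a second order expansion at $0$, then $\Pi_r(v)$ converges as $r\to0$ to the trace-free part of $D^2v(0)$. Also,
\begin{equation}\label{Pi2}
|\Pi_{r/2}(v)-\Pi_r(v)|\le C\osc_{B_r}\triangle v.
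\end{equation}
Indeed, in $B_r$ the function $v$ is the sum of a harmonic function, a multiple of $|x|^2$, and an error bounded by $r^2\osc\triangle v$. Only the error contributes to the left hand side.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $M:=\max\|f_i\|_{C^\alpha(B_1)}$. Fix a point of $B_{1/2}$ at which $u_k$ has a second order expansion, and take it as the origin. Since $|\triangle u_k|\le M$, it is enough to bound $\Pi_{r_n}(u_k)$ for $r_n:=2^{-n-2}$, $n\ge0$.

\smallskip

{\it Step 1: the independent stacks.} Put $I_{-1}:=\{1,\dots,N\}$. For $n\ge0$, let $I_n$ be a minimal interval such that $k\in I_n\subset I_{n-1}$ and $(u_i)_{i\in I_n}$ is a solution in $B_{r_n}$. Denote
$$m_n:=\omega(I_n), \quad \quad G_n:=\max_{i\in I_n}u_i-\min_{i\in I_n}u_i.$$
By minimality and Lemma \ref{Lsplit}, $\langle G_n\rangle_{r_n}\le2^dr_n^2\,\delta(I_n)$. The function $G_n$ is the difference between the first and the last membrane of $I_n$, so \eqref{EL} applied to this stack gives
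$$|\triangle G_n|\le\delta(I_n), \quad \quad \triangle u_{I_n}=f_{I_n} \quad \quad \mbox{in $B_{r_n}$.}$$
In particular,
\begin{equation}\label{Gn}
\langle G_n\rangle_{r_n}+\langle G_n\rangle_{r_{n+1}}\le Cr_n^2\,\delta(I_n).
\end{equation}

\smallskip

{\it Step 2: the change from one scale to the next.} Let $P_n:=\Pi_{r_n}(u_{I_n})$. Since $|u_k-u_{I_n}|\le G_n$, it follows from \eqref{Pi1} and \eqref{Gn} that
\begin{equation}\label{Pn}
|\Pi_{r_n}(u_k)-P_n|\le C\delta(I_n)\le CL_k, \quad \quad |P_0|\le C(\|u_k\|_{L^\infty}+L_k).
\end{equation}
Moreover,
$$|u_{I_n}-u_{I_{n+1}}|=\Big|\sum_{i\in I_n\setminus I_{n+1}}\frac{\omega_i}{m_n}\,(u_i-u_{I_{n+1}})\Big|\le\Big(1-\frac{m_{n+1}}{m_n}\Big)G_n.$$
We apply \eqref{Pi1} to this difference with $r=r_{n+1}$, and \eqref{Pi2} to $u_{I_n}$ with $r=r_n$. Using \eqref{Gn}, we obtain
\begin{equation}\label{step}
|P_{n+1}-P_n|\le C\Big(1-\frac{m_{n+1}}{m_n}\Big)\delta(I_n)+CMr_n^\alpha.
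\end{equation}

\smallskip

{\it Step 3: summation.} For fixed $i$, the integers $n \ge 0$ for which $i,i+1\in I_n$ form an initial segment $\mathcal N_i$, and $m_n\ge m_{ik}$ for $n\in\mathcal N_i$. We bound $1-m_{n+1}/m_n$ by $1$ if $n$ is the last element of $\mathcal N_i$, and by $\log(m_n/m_{n+1})$ otherwise. Then
$$\sum_n\Big(1-\frac{m_{n+1}}{m_n}\Big)\delta(I_n)=\sum_i\delta_i\sum_{n\in\mathcal N_i}\Big(1-\frac{m_{n+1}}{m_n}\Big)\le\sum_i\delta_i\Big(1+\log\frac1{m_{ik}}\Big)=L_k.$$
By \eqref{step}, $|P_n-P_0|\le C(L_k+M)$ for all $n$, and the theorem follows from \eqref{Pn}.
\end{proof}

\begin{rem}\label{RL}
If $\omega_i=1/N$ and $\delta_i\le L/N$, then $m_{ik}\ge(|i-k|+1)/N$, and
$$L_k\le\frac{2L}N\sum_{j=1}^N\log\frac{eN}j\le4L.$$
For arbitrary weights, treating $k\le i$ and $k>i$ separately, we have $\sum_k\omega_km_{ik}^{-1/2}\le2\int_0^1t^{-1/2}dt=4$. If $\delta:=\sum\delta_i>0$, then Jensen's inequality gives
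$$\sum_k\omega_k\exp\Big(\frac{L_k}{2\delta}\Big)\le\sum_i\frac{\delta_i}\delta\sum_k\omega_k\Big(\frac e{m_{ik}}\Big)^{1/2}\le4\sqrt e.$$
For constant ordered forces, $\delta=f_1-f_N$.
\end{rem}

\section{The system for the gaps}

In this section we write the problem in terms of the gaps and prove a comparison principle for them. Here and in Section 6 the forces are constants with $f_1>\dots>f_N$.

A set $S\subset\{1,\dots,N-1\}$ divides $\{1,\dots,N\}$ into intervals, by cutting between $k$ and $k+1$ for each $k\in S$. Let $f_i^S:=f_I$, where $I$ is the interval which contains $i$, and set
$$\varphi_k(S):=f^S_k-f^S_{k+1}.$$
For a family ${\bf w}=(w_1,\dots,w_{N-1})$ of nonnegative continuous functions, we write $S_{\bf w}(x):=\{k:w_k(x)>0\}$. By \eqref{EL}, the gaps of a solution satisfy
\begin{equation}\label{gap}
\triangle w_k=\varphi_k(S_{\bf w}).
\end{equation}

The average of the forces over an interval increases when the interval is extended to the left, and decreases when it is extended to the right. This gives the following three properties:
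\begin{align}
&\varphi_k(S)=0 \quad \mbox{if} \quad k\notin S; \label{ph0}\\
&\varphi_k(S)\ge\varphi_k(T)\ge\delta_k \quad \mbox{if} \quad k\in S\subset T; \label{ph1}\\
&\sum_k\varphi_k(S)=f_1^S-f_N^S\le f_1^T-f_N^T=\sum_k\varphi_k(T) \quad \mbox{if} \quad S\subset T. \label{ph2}
\end{align}

\begin{lem}[Comparison principle]\label{Lcomp}
Let ${\bf w}$ and ${\bf v}$ be families of nonnegative continuous functions in an open set $D$. Suppose that ${\bf w}$ solves \eqref{gap}, and that for each $k$
$$\triangle v_k\ge\varphi_k(S_{\bf v}) \quad \mbox{in the open set $\{v_k>w_k\}$,}$$
in the sense of distributions. Then $Z:=\sum(v_k-w_k)^+$ is subharmonic in $D$.
\end{lem}

\begin{proof}
We use Kato's inequality \cite{K} in the following form: if $z$ is continuous and $\triangle z\ge g$ in $\{z>0\}$ with $g$ bounded, then $\triangle z^+\ge g\chi_{\{z>0\}}$. It gives
$$\triangle Z\ge\sum_{k\in K}\big(\varphi_k(S_{\bf v})-\varphi_k(S_{\bf w})\big), \quad \quad K=K(x):=\{k:v_k(x)>w_k(x)\}.$$
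Fix $x$ and let $T:=S_{\bf v}\cup S_{\bf w}$. Then $K\subset S_{\bf v}$ and $T=K\cup S_{\bf w}$. If $k\in K$, then $\varphi_k(S_{\bf v})\ge\varphi_k(T)$ by \eqref{ph1}. If $k\notin K$, then either $k\in S_{\bf w}$ or $k\notin T$, and in both cases $\varphi_k(T)\le\varphi_k(S_{\bf w})$, by \eqref{ph1} or \eqref{ph0}. Hence
$$\sum_{k\in K}\big(\varphi_k(S_{\bf v})-\varphi_k(S_{\bf w})\big)\ge\sum_{k=1}^{N-1}\big(\varphi_k(T)-\varphi_k(S_{\bf w})\big),$$
which is nonnegative by \eqref{ph2}.
\end{proof}

\begin{cor}\label{Cbdry}
If a solution in $B_1$ satisfies the inequalities \eqref{flat} on $\partial B_1$ in the sense of traces, then it satisfies them in $B_1$.
\end{cor}

\begin{proof}
Let $p:=\frac12(x_d^+)^2$. Let $p_\pm\ge0$ solve the scalar obstacle problem $\triangle p_\pm=\chi_{\{p_\pm>0\}}$ in $B_1$, with boundary values $(p\pm\eps)^+$. Then $|p_\pm-p|\le\eps$, and the families $(\delta_kp_+)_k$ and $(\delta_kp_-)_k$ solve \eqref{gap}. A nonnegative subharmonic function in $H^1_0(B_1)$ vanishes, so Lemma \ref{Lcomp} gives $\delta_kp_-\le w_k\le\delta_kp_+$.
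\end{proof}

\section{Flat free boundaries}

In this section we prove Theorem \ref{T2}. We work with the normalized gaps
$$W_k:=w_k/\delta_k$$
of a solution in $B_1$. They are subharmonic, and $\triangle W_k\ge1$ in $\{W_k>0\}$. They are also locally $C^{1,1}$ by Theorem \ref{T1}, a fact that we use only qualitatively.

For $\mu\in(0,1)$, let $\mathcal C_\mu$ be the convex cone $\{\xi:\xi_d\ge\mu|\xi|\}$. We will often use that
\begin{equation}\label{ball}
B_\rho(te_d)\subset\mathcal C_{1/2} \quad \quad \mbox{if} \quad \rho\le\tfrac{\sqrt3}2\,t.
\end{equation}

\begin{defi}
We say that the gaps are \textit{$(h,\mu)$-monotone} in a ball $B$ if
$$W_k(x)\le W_k(y) \quad \mbox{for all $k$,}$$
whenever $x,y\in B$, $y-x\in\mathcal C_\mu$ and $|y-x|\ge h$.
\end{defi}

The theorem is obtained by iterating the next proposition.

\begin{prop}\label{Pimp}
Let $R\le1$, $\mu\le1/2$, and $h\le h_0(d)$. Suppose that in $B_R$ the gaps are $(h,\mu)$-monotone, and $W_k\le1$ for all $k$. Then they are $(h/2,\mu+2\sigma)$-monotone in $B_{R-2\sigma}$, where $\sigma:=h^{1/15}$.
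\end{prop}

Until the end of its proof we assume the hypotheses of the proposition, and we use the lengths
$$h=\sigma^{15}, \quad \quad r:=\sigma^{12}, \quad \quad s:=\sigma h/10.$$
We first show that the desired inequality for $W_k$ holds at distance $r$ from its own coincidence set.

\begin{lem}\label{Lint}
Suppose that $B_{30r}(x_1)\subset B_R$ and $W_k>0$ in $B_r(x_1)$. Let $\zeta\in\mathcal C_{\mu+\sigma}$, with $h/3\le|\zeta|\le20r$. Then

a) $W_k(x_1-\zeta)\le W_k(x_1)$;

b) if $W_k$ vanishes somewhere in $B_{5r}(x_1)$, then $W_k(x_1-\zeta)\le(1-c\sigma^4)\,W_k(x_1)$.
\end{lem}

\begin{proof}
After a quadratic rescaling we may take $x_1=0$ and $r=1$, and then $h=\sigma^3$. Write
$$W:=W_k, \quad \quad g:=\varphi_k(S_{\bf w})/\delta_k, \quad \quad m:=\sup_{B_{10}}W-\inf_{B_{1/2}}W>0,$$
so that $\triangle W=g$. If $x,y\in B_{30}$, $y-x\in\mathcal C_\mu$ and $|y-x|\ge h$, then $S_{\bf w}(x)\subset S_{\bf w}(y)$. For such points \eqref{ph1} gives
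\begin{equation}\label{gmon}
g(y)\le g(x) \quad \quad \mbox{provided that} \quad W(x)>0.
\end{equation}

{\it Step 1: an upper bound for the Laplacian.} By \eqref{ball} and \eqref{gmon}, the supremum of $g$ in $B_{1/16}$ is at most its infimum in $B_{1/16}(-e_d/4)$. This infimum is at most $Cm$, because the oscillation of $W$ in that ball is at most $m$. Thus $0\le\triangle W\le Cm$ in $B_{1/16}$, and interior estimates give
\begin{equation}\label{Holder}
|\nabla W(x)-\nabla W(0)|\le Cm|x|^{1/2} \quad \mbox{in $B_{1/32}$.}
\end{equation}

{\it Step 2: a lower bound for the gradient.} Let $T$ be the open $\frac9{10}$-neighborhood of the segment $[0,20e_d]$. Each point of $T$ either lies in $B_1$, or is obtained from a point of $B_1$ by adding $te_d$ with $t\ge h$. Hence $W>0$ in $T$. By \eqref{gmon}, the difference quotient
$$p(x):=\frac{W(x+he_d)-W(x)}h$$
is nonnegative and superharmonic in $T$. Let $T'\Subset T$ be the $\frac1{20}$-neighborhood of $[-\frac23e_d,16e_d]$. The mean value inequality along a chain of balls gives $\int_{T'}p\le Cp(0)$.

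Choose an integer $n$ with $nh\in[15,16]$. For $z\in B_{1/20}(-\frac23e_d)$, monotonicity and \eqref{ball} imply
$$W(z)\le\inf_{B_{1/2}}W, \quad \quad W(z+nhe_d)\ge\sup_{B_{10}}W.$$
So $m\le h\sum_{i=0}^{n-1}p(z+ihe_d)$. Integrating in $z$, we find $cm\le\int_{T'}p\le Cp(0)$. Since $h$ is small, \eqref{Holder} gives
\begin{equation}\label{lower}
|\nabla W(0)|\ge cm.
\end{equation}

{\it Step 3: conclusion.} We have $W(\xi)\ge W(0)$ if $\xi\in\mathcal C_\mu$ and $|\xi|=h$. By \eqref{Holder} and homogeneity,
$$\nabla W(0)\cdot\xi\ge-Cmh^{1/2}|\xi| \quad \mbox{for all $\xi\in\mathcal C_\mu$.}$$
Let $\nu$ be the direction of $\nabla W(0)$. Since $\zeta\in\mathcal C_{\mu+\sigma}$, the vector $\zeta-\frac\sigma2|\zeta|\nu$ belongs to $\mathcal C_\mu$. Using \eqref{lower}, we get
$$\nabla W(0)\cdot\zeta\ge(c\sigma-C\sigma^{3/2})\,m|\zeta|.$$
If $|\zeta|\le2h$, this inequality and \eqref{Holder} imply
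\begin{equation}\label{gain}
W(0)-W(-\zeta)\ge c\sigma^4m.
\end{equation}
If $|\zeta|>2h$, then $W(-\zeta)\le W(-h\zeta/|\zeta|)$ by monotonicity, and \eqref{gain} holds again. This proves a).

If $W(z)=0$ for some $z\in B_5$, then $W=0$ in $B_1(z-2e_d)\subset B_{10}$. Since $W$ is subharmonic, $W(0)\le(1-10^{-d})\sup_{B_{10}}W$. Hence $m\ge10^{-d}\,W(0)$, and b) follows from \eqref{gain}.
\end{proof}

Near the coincidence sets we use the comparison principle. Fix
$$x_0\in B_{R-2\sigma}, \quad \quad \xi_0\in\mathcal C_{\mu+2\sigma}, \quad \quad h/2\le|\xi_0|\le h.$$
In the closure of $D:=B_\sigma(x_0)$ we define
\begin{equation}\label{vk}
X(x):=x-\xi_0-10r\,\frac{|x-x_0|^2}{\sigma^2}\,e_d, \quad \quad v_k(x):=\max_{|y-X(x)|\le s}W_k(y).
\end{equation}
Notice that $|DX-I|\le C\sigma^{11}$ and $|D^2X|\le C\sigma^{10}$. Each $v_k$ is the supremum of a bounded family in $C^{1,1}$, so it is Lipschitz and semiconvex. The next lemma is a version of Caffarelli's computation for sup-convolutions, see \cite{C3}.

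\begin{lem}\label{Lsup}
At almost every point of $D\cap\{v_k>0\}$,
$$\triangle v_k\ge(1-C\sigma^{11})\,\frac{\varphi_k(S_{\bf v})}{\delta_k}-C\sigma^6|\nabla v_k|.$$
\end{lem}

\begin{proof}
Positive level sets of a distance function have measure zero, and $X$ is bi-Lipschitz. So it suffices to consider a point $x$ at which $v_k$ has a second order expansion, and
$$\dist(X(x),\{W_j>0\})\ne s \quad \mbox{for all $j$.}$$
Let $y$ be a point where the maximum in \eqref{vk} is attained. If $v_j(x)=0$, then the distance above is greater than $s$, and $W_j$ vanishes near $y$. Thus $k\in S_{\bf w}\subset S_{\bf v}(x)$ in a neighborhood of $y$, and there, by \eqref{ph1},
\begin{equation}\label{G}
\triangle W_k\ge G:=\varphi_k(S_{\bf v}(x))/\delta_k\ge1.
\end{equation}
In particular $y$ is not a local maximum of $W_k$, so $y=X(x)+s\nu$ with $|\nu|=1$.

Let $A:=DX(x)$. We choose a matrix $O$, equal to $a:=|A^T\nu|$ times a rotation, such that
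$$O^T\nu=A^T\nu, \quad \quad |O-I|\le C\sigma^{11}.$$
The matrix $E:=O-A$ satisfies $|E|\le C\sigma^{11}$ and $\nu\cdot Ez=0$ for all $z$. For small $z$, put
$$Y(z):=X(x+z)+s\,\frac{s\nu+Ez}{|s\nu+Ez|}.$$
Then
$$|Y(z)-y-Oz|\le C\left(\sigma^{10}+|E|^2/s\right)|z|^2\le C\sigma^6|z|^2.$$
By definition $v_k(x+z)\ge W_k(Y(z))$, with equality at $z=0$. It follows that $\nabla v_k(x)=O^T\nabla W_k(y)$, and
$$v_k(x+z)\ge W_k(y+Oz)-C\sigma^6|\nabla v_k(x)|\,|z|^2-o(|z|^2).$$
We average over $|z|=t$. By \eqref{G}, the mean of $W_k(y+Oz)$ is at least $v_k(x)+Ga^2t^2/(2d)$. The lemma follows as $t\to0$, since $a^2\ge1-C\sigma^{11}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pimp}]
We need to show that $W_k(x_0-\xi_0)\le W_k(x_0)$, with $x_0$ and $\xi_0$ as above.

Let $\rho_k(x)\in[0,\infty]$ be the distance from $x$ to $\{W_k=0\}\cap B_R$. Choose continuous functions $0\le\eta_k\le1$, with $\eta_k=1$ on $\{\rho_k\le2r\}$ and $\eta_k=0$ on $\{\rho_k\ge4r\}$, and define
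$$V_k:=v_k+\sigma^5\eta_k\,(v_k+v_k^2).$$
Since $v_k\le1$, we have $v_k\le V_k\le(1+2\sigma^5)v_k$. In particular $V_k$ and $v_k$ have the same positivity set.

\smallskip

{\it Step 1: $V_k\le W_k$ at the points of $\overline D$ where $\rho_k\ge r$.} The vector $\xi:=x-X(x)$ belongs to $\mathcal C_{\mu+2\sigma}$, and $h/2\le|\xi|\le h+10r$. If $|y-X(x)|\le s$, then $\zeta:=x-y$ satisfies $|\zeta-\xi|\le\sigma|\xi|/5$. So $\zeta\in\mathcal C_{\mu+\sigma}$ and $h/3\le|\zeta|\le20r$, and Lemma \ref{Lint} applies at $x$. If $\eta_k(x)=0$, the claim follows from part a). Otherwise $\rho_k(x)<4r$, and part b) gives, for small $\sigma$,
$$V_k(x)\le(1+2\sigma^5)(1-c\sigma^4)\,W_k(x)\le W_k(x).$$

{\it Step 2: $V_k\le W_k$ on $\partial D$.} Let $x\in\partial D$ with $V_k(x)>0$. Then $W_k(y)>0$ at some point $y$ with $|y-(x-10re_d)|\le2h$. By monotonicity and \eqref{ball}, $W_k>0$ in $B_r(x)$, and Step 1 applies.

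\smallskip

{\it Step 3: the differential inequality.} By Step 1, $\eta_k=1$ in the open set $D\cap\{V_k>W_k\}$. There $V_k$ is locally semiconvex. With $G=\varphi_k(S_{\bf v})/\delta_k\ge1$, Lemma \ref{Lsup} shows that almost everywhere in this set
\begin{align*}
\triangle V_k&=(1+\sigma^5+2\sigma^5v_k)\,\triangle v_k+2\sigma^5|\nabla v_k|^2\\
&\ge G+\tfrac12\sigma^5-C\sigma^6|\nabla v_k|+2\sigma^5|\nabla v_k|^2 \ \ge \ G.
\end{align*}
By semiconvexity, the inequality $\triangle V_k \ge G$ holds there also in the sense of distributions.

We apply Lemma \ref{Lcomp} to the family $(\delta_kV_k)_k$. The function $\sum\delta_k(V_k-W_k)^+$ is subharmonic in $D$ and vanishes on $\partial D$, so it vanishes identically. Hence
$$W_k(x_0-\xi_0)\le v_k(x_0)\le V_k(x_0)\le W_k(x_0).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $W_k(x)>0$ and $B_t(x)\subset B_1$, then $\sup_{B_t(x)}W_k\ge t^2/(2d)$, because $\triangle W_k\ge1$ in $\{W_k>0\}$. We take $t:=2\sqrt{d\eps}$ and deduce from \eqref{flat} that in $B_{7/8}$
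\begin{equation}\label{strip}
W_k=0 \quad \mbox{if $x_d\le-t$,} \quad \quad \quad W_k>0 \quad \mbox{if $x_d>\sqrt{2\eps}$.}
\end{equation}
Let $x,y\in B_{7/8}$ with $y_d-x_d\ge t+2\sqrt\eps$. Then either $x_d\le-t$, or $\frac12(y_d^+)^2\ge\frac12(x_d^+)^2+2\eps$. In both cases $W_k(x)\le W_k(y)$. Thus the gaps are $(h,\mu)$-monotone in $B_{7/8}$ with $\mu=\eps^{1/4}$ and $h=C\eps^{1/4}$.

We apply Proposition \ref{Pimp} successively with the lengths $2^{-n}h$, $n\ge0$. The total change in $\mu$, and in the radius, is
$$\sum_{n\ge0}2\,(2^{-n}h)^{1/15}\le C\eps^{1/60}.$$
So the hypotheses of the proposition hold at every step if $\eps_0$ is small. In the limit,
\begin{equation}\label{mono}
\xi\cdot\nabla w_k\ge0 \quad \mbox{in $B_{3/4}$,} \quad \mbox{for all $k$ and all $\xi\in\mathcal C_{\bar\mu}$,} \quad \quad \bar\mu:=C\eps^{1/60}.
\end{equation}
By \eqref{strip} and \eqref{mono}, in the cylinder $\{|x'|<\frac12,\ |x_d|<\frac12\}$ the set $\{w_k=0\}$ is the subgraph of a function $g_k$ with $|g_k|\le C\sqrt\eps$ and Lipschitz constant at most $2\bar\mu$.
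\end{proof}

Finally, we show that the conclusion cannot be improved to a uniform $C^1$ estimate. We use the following consequence of the results of Savin and Yu \cite{SY1,SY3}: if $d=2$ and $N=3$, then $\Gamma_1$ and $\Gamma_2$ are tangent at each common point where both coincidence sets have positive density.

\begin{prop}\label{Psharp}
Let $d=2$, $N=3$ and $0<\eps\le\eps_0$. As the weights and the solution vary, the functions $g_k$ in Theorem \ref{T2} do not form a precompact family in $C^1([-\frac14,\frac14])$.
\end{prop}

\begin{proof}
Take the forces $(1,0,-1)$ and the weights $(\theta,1-2\theta,\theta)$. Fix unit vectors $\nu_1\ne\nu_2$ with $|\nu_k-e_2|\le\eps$, and let $p_k:=\frac12[(x\cdot\nu_k)^+]^2$. By Corollary \ref{Cbdry}, the solution with boundary values $(p_1,0,-p_2)$ satisfies \eqref{flat}.

By \eqref{gap}, $1\le\triangle w_k\le1/(1-\theta)$ in $\{w_k>0\}$. The stability of the scalar obstacle problem gives $w_k\to p_k$ uniformly as $\theta\to0$. By nondegeneracy, $g_1$ and $g_2$ converge uniformly to two linear functions with different slopes, both vanishing at $0$. If this convergence held in $C^1$ along a sequence, then $\Gamma_1$ and $\Gamma_2$ would cross transversally for some $\theta>0$. This contradicts the result just quoted.
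\end{proof}

\section{A continuum of membranes}

In this section we transfer the two theorems to the problem \eqref{cont}. We assume that
$$\|f(\cdot,t)\|_{C^\alpha(B_1)}\le M, \quad \quad |f(x,s)-f(x,t)|\le\lambda([s,t]) \quad \mbox{for $s<t$,}$$
where $\lambda$ is a finite measure on $[0,1]$.

\begin{thm}\label{T3}
Let $u$ be a bounded minimizer of \eqref{cont}.

a) For a.e. $t$,
$$\|D^2_xu(\cdot,t)\|_{L^\infty(B_{1/2})}\le C(d,\alpha)\left(\|u\|_{L^\infty}+M+\int_0^1\log\frac e{|t-s|}\,d\lambda(s)\right).$$
The right hand side is finite for a.e. $t$, and it is bounded if $\lambda$ has bounded density.

b) Suppose that $f=f(t)$ is strictly decreasing, and that for some $\eps\le\eps_0(d)$ and all $s<t$,
$$\left|\frac{u(x,s)-u(x,t)}{f(s)-f(t)}-\frac12(x_d^+)^2\right|\le\eps \quad \mbox{in $B_1$.}$$
Then for a.e. $s<t$, the set $\{u(\cdot,s)=u(\cdot,t)\}$ is, in $B_{1/2}$, the subgraph of a function of $x'$ with Lipschitz constant at most $C\eps^{1/60}$.
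\end{thm}

\begin{proof}
Divide $(0,1)$ into $N$ equal intervals $T_1,\dots,T_N$, and let $A_N$ denote averaging in $t$ over each of them. Let $u^N$ be the solution of the $N$-membrane problem with weights $1/N$, forces $A_Nf$ and the boundary values of $A_Nu$. We regard it as a step function of $t$. On step functions, the energy \eqref{energy} equals $J$. Hence
$$J(u^N)\le J(A_Nu)\to J(u).$$
Every weak limit of $u^N$ is therefore a minimizer with the boundary values of $u$. By strict convexity, $u^N\rightharpoonup u$ in $L^2(0,1;H^1(B_1))$. Also, $|u^N|\le\|u\|_{L^\infty}+M$ by Lemma \ref{Lbar}.

a) The discrete forces satisfy
$$\delta_i\le N\int_{T_i}\lambda([\tau,\tau+\tfrac1N])\,d\tau=\int_0^1\theta_i\,d\lambda,$$
where the $\theta_i\ge0$ are tent functions supported in the closure of $T_i\cup T_{i+1}$, and $\sum\theta_i\le1$. If $t\in T_k$, then $m_{ik}\ge|t-s|$ for all $s$ in the support of $\theta_i$. Consequently
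$$L_k\le\int_0^1\log\frac e{|t-s|}\,d\lambda(s) \quad \quad \mbox{for all $t\in T_k$.}$$
By Theorem \ref{T1} each $u^N$ satisfies the stated bound, and this bound is preserved under weak limits.

b) We multiply the hypothesis by $f(s)-f(t)$, take $t=s+1/N$, and integrate over $s\in T_k$. This shows that $A_Nu$ satisfies \eqref{flat}. By Corollary \ref{Cbdry} so does $u^N$, and then \eqref{strip} and \eqref{mono} hold for its gaps. We add consecutive gaps and pass to the limit. For a.e. $s<t$, the function $u(\cdot,s)-u(\cdot,t)$ is nondecreasing in $B_{3/4}$ along the directions of $\mathcal C_{\bar\mu}$, and it vanishes there when $x_d\le-C\sqrt\eps$. It is continuous since its Laplacian is bounded, and by hypothesis it is positive when $x_d>\sqrt{2\eps}$. Its zero set is thus a subgraph with Lipschitz constant at most $2\bar\mu$.
\end{proof}

\end{document}
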